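\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathcal B}
\newcommand{\One}{\mathbf 1}
\newcommand{\At}{\operatorname{At}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\begin{document}
\title{Feldman's question without independence}
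\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsirelson proved that a complete Boolean algebra of $\sigma$-fields is classical if complementary $\sigma$-fields are independent. We assume only that their joint law has a density with respect to the product of the marginals. This turns out to be necessary and sufficient for the algebra to arise from a classical noise by an absolutely continuous change of measure. More generally, we characterize all systems of local $\sigma$-fields that arise in this way, with no prior assumption of independence, completeness or separability. The main tool is a formula for the span of the factorizable vectors of an arbitrary Boolean algebra of type~I factors.
\end{abstract}
\maketitle

\section*{Introduction}

A noise attaches $\sigma$-fields to domains so that disjoint domains receive independent $\sigma$-fields. White noise and Poisson noise are classical, meaning that they are generated by random variables depending additively on the domain. The black noises of Tsirelson and Vershik \cite{TV} have no such variables. Feldman \cite[Problem 1.9]{Fe} asked whether a noise defined in a countably additive way on all Borel sets has to be classical. Tsirelson \cite[Theorems 1.4 and 1.5]{Ts} proved that it does, and characterized the classical noises by their behavior along increasing sequences of domains.

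Independence is a standing assumption of this theory, and it is lost as soon as a noise is conditioned on an event or weighted by a density. What survives is that the joint law of the inside and the outside of each domain has a density with respect to the product of the marginals. We show that this remnant suffices. In Feldman's setting it forces the probability space to split into countably many events, each carrying an absolutely continuous image of a classical noise. If the $\sigma$-fields form a Boolean algebra, one noise is enough. The hypothesis concerns one domain at a time, with no uniformity, whereas the conclusion provides a measure under which all disjoint domains are independent. The criterion of \cite[Theorem 1.5]{Ts} extends in the same way.

The spectral method of \cite{Ts} is not available at the outset, since the conditional expectations no longer commute. We pass instead to Boolean algebras of type~I factors, introduced by Araki and Woods \cite{AW}. The closest earlier work here is by Vidmar \cite{Vi}. He proved the Araki--Woods conjecture: the factorizable vectors of a complete such algebra on a separable space are total. He also extended Tsirelson's criterion to algebras for which one factorizable vector is given. The algebras that we meet need be neither complete nor separable, and no factorizable vector is given. We therefore determine the span of the factorizable vectors in general (Theorem \ref{span}).

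Two ideas in the proof of that theorem are taken from \cite[Section 7]{Ts}: the counting function on the spectrum, and the choice of a sparse random element of a fine finite subalgebra. The relation between the counting function and factorizable vectors is developed in \cite{Vi}. The inductive limit of Section \ref{patch} imitates the passage from inclusion systems to product systems \cite{BM}. Apart from standard material, the only result used without proof is the discrete theorem of Araki and Woods (Fact \ref{AW}).

\section{Main results}

\subsection{Definitions}

Let $(\Om,\F,P)$ be a probability space. Events are treated modulo null sets, and all sub-$\sigma$-fields contain the null sets. For $\sigma$-fields, $\wedge$ and $\inf$ denote intersection, while $\vee$ and $\sup$ denote the generated $\sigma$-field. Let $\A$ be a Boolean algebra with $0\ne1$ and complement $x\mapsto x'$. A \emph{partition} of $x\in\A$ is a finite set of disjoint nonzero elements with join $x$. Partitions are directed by refinement.

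\begin{definition}
A \emph{system} over $\A$ is a family $F=(F_x)_{x\in\A}$ of sub-$\sigma$-fields such that $F_0$ is trivial, $F_1=\F$ and $F_{x\vee y}=F_x\vee F_y$. It is a \emph{noise} if $F_x$ and $F_{x'}$ are independent for all $x$. A noise is \emph{classical} if $\F$ is generated by its \emph{first chaos}, the space of all $f\in L_2$ such that $f=\Ex(f|F_x)+\Ex(f|F_{x'})$ for all $x$.
\end{definition}

When $L_2$ is separable, the ranges of noises are the noise-type Boolean algebras of \cite{Ts}, and classicality has the same meaning as there.

\begin{definition}
The \emph{joint law} of $\sigma$-fields $\U,\V$ is the image of $P$ under the diagonal map $\Om\to(\Om\times\Om,\U\otimes\V)$. The pair $(\U,\V)$ is \emph{regular} if its joint law is absolutely continuous with respect to $P|_\U\otimes P|_\V$. It is \emph{quasi-independent} if these two measures are equivalent. A system is regular, or quasi-independent, if all pairs $(F_x,F_{x'})$ are.
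\end{definition}

For example, every pair with finite mutual information is regular. Quasi-independent systems are essentially the measure type factorizations of \cite[Section 1c]{TV}.

\begin{definition}
The \emph{trace} of a system on a nonnull event $E$ consists of the $\sigma$-fields $\{X\cap E:X\in F_x\}$ under $P(\cdot|E)$. Two systems $F,G$ over $\A$ are \emph{equivalent} if some isomorphism of their algebras of events, not necessarily measure preserving, carries $F_x$ onto $G_x$ for all $x$.

A system is \emph{dominated} by a noise if it is equivalent to a trace of that noise. It is \emph{piecewise dominated by classical noises} if $\Om$ is a countable union of events on each of which the trace is dominated by a classical noise.
\end{definition}

Thus a system is dominated by a noise exactly when it is obtained from that noise by an absolutely continuous change of measure.

\subsection{On Feldman's question}

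By a \emph{complete Boolean algebra of $\sigma$-fields} we mean a distributive complemented lattice of sub-$\sigma$-fields that contains $\F$ and the trivial $\sigma$-field and is closed under arbitrary $\sup$ and $\inf$. No independence is required. It is a system over itself.

\begin{theorem}\label{complete}
A complete Boolean algebra of $\sigma$-fields is dominated by a classical noise if and only if it is regular. It is a classical noise under some probability measure equivalent to $P$ if and only if it is quasi-independent.
\end{theorem}

Call a system \emph{countably additive} if $\A$ is $\sigma$-complete and $F_{\sup x_n}=\sup_nF_{x_n}$ for all sequences $(x_n)$.

\begin{theorem}\label{additive}
A countably additive system is regular if and only if it is piecewise dominated by classical noises. These noises can be chosen countably additive. One noise suffices if, in addition, $F_x\wedge F_{x'}$ is trivial for all $x$.
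\end{theorem}

Both theorems follow from a criterion that applies to every system. Given $x_1\le x_2\le\cdots$ in $\A$, put
\[
\U_y=\sup_nF_{y\wedge x_n},\qquad \V_y=\inf_nF_{y\wedge x_n'}\quad(y\in\A),\qquad \T=\inf_m\U_{x_m'} .
\]
Note that $\T\subset\U_1\wedge\V_1$. Consider the following conditions, each imposed on all increasing sequences:
\begin{enumerate}
\item[(C1)] $\U_y\vee\V_y=F_y$ for all $y\in\A$;
\item[(C2)] the pair $(\U_1,\V_1)$ is regular;
\item[(C3)] the tail $\sigma$-field $\T$ is trivial.
\end{enumerate}

\begin{theorem}\label{main}
Let $F$ be an arbitrary system.
\begin{enumerate}
\item[(a)] $F$ is piecewise dominated by classical noises if and only if it satisfies \textup{(C1)} and \textup{(C2)}.
\item[(b)] $F$ is dominated by a classical noise if and only if it satisfies \textup{(C1)--(C3)}.
\item[(c)] $F$ is a classical noise under some probability measure equivalent to $P$ if and only if it is quasi-independent and satisfies \textup{(C1)--(C3)}.
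\end{enumerate}
\end{theorem}

For a noise, (C2) and (C3) hold automatically, and (C1) is equivalent to its case $y=1$; see the proof of Lemma \ref{easy}. That case is condition (c) of \cite[Theorem 1.5]{Ts}. Its equivalence to classicality is recovered in Lemma \ref{easy} and Proposition \ref{noise}.

Here are two consequences. The first locates the classical part of a countably additive system on which nothing further is assumed.

\begin{corollary}\label{largest}
Let $F$ be countably additive, and let $E_x$ be the largest event on which $(F_x,F_{x'})$ is regular. Then the essential infimum of the events $E_x$, $x\in\A$, is the largest event on which $F$ is piecewise dominated by classical noises. \textup{(}These events may be null.\textup{)}
\end{corollary}

\begin{corollary}\label{concrete}
\textup{(a)} Let $\mu$ be a probability measure on a product $\prod_{n\in\N}S_n$ of standard Borel spaces, with marginals $\mu_I$. Then $\mu\ll\mu_I\otimes\mu_{\N\setminus I}$ for all $I\subset\N$ if and only if $\mu$ is absolutely continuous with respect to a countable mixture of product measures. In this case one product measure suffices if and only if the tail $\sigma$-field is trivial.

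\textup{(b)} Let $\xi$ be a random finite measure on a standard Borel space $S$. The pair $(\sigma(\xi|_A),\sigma(\xi|_{S\setminus A}))$ is regular for all Borel sets $A$ if and only if the law of $\xi$ is absolutely continuous with respect to a countable mixture of laws of completely random measures, that is, random measures with independent restrictions to disjoint sets.
\end{corollary}

\subsection{None of the three conditions is redundant}

Every nonclassical noise satisfies (C2) and (C3) but not (C1). In the next two examples $\A=2^\N$ and $F_I=\sigma(X_n:n\in I)$, so (C1) holds.

\begin{example}\label{mixture}
Let the law of $(X_n)$ be the average of the Bernoulli product measures with parameters $1/3$ and $2/3$. The system is piecewise dominated by classical noises, so (C2) holds. Condition (C3) fails.
\end{example}

\begin{example}
Let $(X_{2n-1},X_{2n})$ be independent pairs of symmetric random signs, with correlation $1/2$ within each pair. Then (C3) holds. By the law of large numbers, the joint law of the odd and the even coordinates is singular to the product of its marginals. Hence (C2) fails.

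The restriction of this system to the algebra of finite and cofinite sets is quasi-independent, satisfies (C1) and (C3), and still violates (C2). So in Theorem \ref{main} it is not enough to test regularity on elements of $\A$. For related examples in continuous time see \cite{Ts00}.
\end{example}

\subsection{On the noncommutative case}

Let $H\ne0$ be a complex Hilbert space. A \emph{factorization} over $\A$ is a family $(M_x)_{x\in\A}$ of type~I factors on $H$ such that $M_{x\vee y}=M_x\vee M_y$ and $M_{x'}$ is the commutant of $M_x$. Thus $H=H_x\otimes H_{x'}$ with $M_x=\BB(H_x)\otimes1$, and $H_x=\bigotimes_{a\in b}H_a$ for each partition $b$ of $x$. The space $H_x$ carries a factorization over $\{y:y\le x\}$.

A vector \emph{splits at $x$} if it is an elementary tensor in $H_x\otimes H_{x'}$. It is \emph{factorizable} if it splits at every $x$. A \emph{countable join} is a von Neumann algebra $\bigvee_nM_{x_n}$; we may always take $x_1\le x_2\le\cdots$. For a von Neumann algebra $M$, let $\At(M)$ be the supremum of its minimal projections.

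\begin{theorem}\label{span}
For every factorization, the closed span of the factorizable vectors equals
\[
\bigcap_M\At(M)H,
\]
where $M$ runs over the countable joins.
\end{theorem}

For a factorizable unit vector $v$, let $\E_v$ be the set of factorizable $u$ with $\langle u,v\rangle=1$.

\begin{corollary}\label{fock}
All countable joins are type~I factors if and only if there is a factorizable unit vector $v$ such that $\E_v$ is total.
\end{corollary}

The easy halves of these two statements appear, for product systems, in \cite[Lemma 8.1]{IS1}. If $H$ is separable and a factorizable vector is known to exist, Corollary \ref{fock} is contained in \cite{Vi}.

\section{Preliminaries}

\subsection{Traces and embeddings}

Two $\sigma$-fields \emph{agree on $E$} if they have the same trace on $E$. The \emph{$\G$-hull} of $E$ is the least event of $\G$ containing $E$, namely $\{P(E|\G)>0\}$.

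\begin{fact}\label{trace}
\textup{(a)} Taking traces commutes with suprema, and with infima of decreasing sequences.

\textup{(b)} If $\W\subset\G$ agree on each of the events $E_1\subset E_2\subset\cdots$, they agree on the union.

\textup{(c)} If $\W\subset\G$ agree on $E$, they agree on the $\G$-hull of $E$.
\end{fact}

\begin{proof}
The assertion on suprema is clear. For infima, and for (b), choose a representative $Y_n$ of the given event at stage $n$ and take $\limsup_nY_n$. For (c), if $X\in\G$ and $Y\in\W$ coincide on $E$, then $X\triangle Y\in\G$ is disjoint from $E$, hence from its hull.
\end{proof}

An \emph{embedding} of a probability space $(\Om_1,P_1)$ into $(\Om_2,P_2)$ is an isomorphism of the algebra of events of $\Om_1$ onto the algebra of subevents of some $E\subset\Om_2$. It carries $P_1$ to a measure $hP_2$ with $E=\{h>0\}$. So it induces an isometry $f\mapsto f\sqrt h$ of $L_2(\Om_1)$ onto $L_2(E)\subset L_2(\Om_2)$. Compositions and finite products of embeddings are embeddings, and they induce the compositions and tensor products of the isometries. From now on $L_2$ spaces are complex.

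\subsection{Regular pairs}

\begin{fact}\label{reg}
\textup{(a)} Regularity of a pair passes to smaller $\sigma$-fields, to equivalent measures and to traces. If a pair is regular on each of countably many events, it is regular on their union.

Now let $(\U,\V)$ be regular.

\textup{(b)} The diagonal map embeds $(\Om,\U\vee\V)$ into $(\Om,\U)\times(\Om,\V)$. For $\G\subset\U$ and $\W\subset\V$ it identifies $\G\vee\W$ with the trace of $\G\otimes\W$.

\textup{(c)} If $\G_n\subset\U$ and $\W_n\subset\V$ decrease, then $\inf_n(\G_n\vee\W_n)=(\inf_n\G_n)\vee(\inf_n\W_n)$.

\textup{(d)} The $\sigma$-field $\U\wedge\V$ is purely atomic.
\end{fact}

\begin{proof}
(a) A measure $J$ with a density relative to some product $\alpha\otimes\beta$ of finite measures is absolutely continuous with respect to the product of its own marginals. Indeed, $J$ lives on the rectangle where both marginal densities are positive, and there the two products are equivalent. This handles equivalent measures and traces. The assertion on smaller $\sigma$-fields is clear. For a countable union, make the events disjoint and add the joint laws, each of which is absolutely continuous with respect to $P|_\U\otimes P|_\V$.

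(b) The embedding is onto the event where the density of the joint law is positive.

(c) For independent $\sigma$-fields this holds because tensor products of strongly convergent projections converge strongly. In general use (b) and Fact \ref{trace}(a).

(d) Cut the atomless part $E$ into disjoint events $E_i\in\U\wedge\V$ of probability at most $\eps$. The set $\bigcup_iE_i\times E_i$ has joint measure $P(E)$ and product measure at most $\eps$. Hence $P(E)=0$.
\end{proof}

\subsection{Von Neumann algebras}

See \cite{Ta} for background. A \emph{block} of $M$ is a nonzero central projection $z$ such that $Mz$ is a type~I factor. Blocks are minimal central projections. They are exactly the central supports of the minimal projections of $M$, and their sum is $\At(M)$. The blocks of a tensor product $M_1\mathbin{\bar\otimes}M_2$ are the tensor products of blocks.

\begin{fact}[{\cite[Lemma 4.3, Theorem 4.1]{AW}; see also \cite[Section 2.2]{IS2}}]\label{AW}
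Let $N_1,N_2,\ldots$ be commuting type~I factors on a separable Hilbert space $K$ that generate $\BB(K)$. If $\bigvee_{n\in I}N_n$ is a type~I factor for every $I\subset\N$, then some nonzero vector is fixed, for every $n$, by a minimal projection of $N_n$.
\end{fact}

\section{The easy part of Theorem \ref{main}}

\begin{lemma}\label{easy}
Every noise satisfies \textup{(C2)} and \textup{(C3)}. Every classical noise satisfies \textup{(C1)}.
\end{lemma}

\begin{proof}
For a noise, $\U_1$ and $\V_1$ are independent, which gives (C2) and (C3). If $f$ is in the first chaos, then $f=\Ex(f|\U_1)+\Ex(f|\V_1)$ by martingale convergence. So $\U_1\vee\V_1=\F$ in the classical case. Applying this to the sequence $y'\vee x_n$ gives $F_{y'}\vee(\U_y\vee\V_y)=\F$. By independence,
\[
L_2(F_{y'})\otimes L_2(\U_y\vee\V_y)=L_2(F_{y'})\otimes L_2(F_y),
\]
and (C1) follows.
\end{proof}

All three conditions pass to traces and to equivalent systems, by Facts \ref{trace}(a) and \ref{reg}(a). This proves necessity in parts (b) and (c) of the theorem. For part (a) we use Fact \ref{reg}(a) again, together with the next lemma.

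\begin{lemma}\label{local}
If \textup{(C1)} holds on each of countably many events covering $\Om$, then it holds.
\end{lemma}

\begin{proof}
Fix $(x_n)$, $y$ and one of the events, $E$. Put $\G_n=F_{y\wedge x_n'}$ and $\W_n=\U_{y\wedge x_n'}\vee\V_y\subset\G_n$. These agree on $E$, hence on the $\G_n$-hull $E_n$ of $E$. Joining both with $F_{y\wedge x_n}$, we see that $F_y$ and $\U_y\vee\V_y$ agree on $E_n$.

The events $E_n$ increase, so the two $\sigma$-fields agree on $\bigcup_nE_n$. This union contains $E$ and belongs to $\V_y$. Thus $\Om$ is covered by countably many events of $\U_y\vee\V_y$ on which this $\sigma$-field agrees with $F_y$, and the two are equal.
\end{proof}

\section{Factorizable vectors}

Throughout this section $(M_x)$ is a factorization of $H$.

\subsection{Three elementary lemmas}

A nonzero vector splits at $x$ if and only if it is fixed by a minimal projection of $M_x$. A vector that splits at disjoint $x,y$ therefore splits at $x\vee y$.

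Let $R_x\in M_x$ be the projection of $H_x$ onto the closed span of its factorizable vectors, tensored with the identity. For disjoint $x,y$, the factorizable vectors of $H_{x\vee y}$ are the tensor products of those of $H_x$ and $H_y$. Hence
\[
R_{x\vee y}=R_xR_y .
\]
In particular the $R_x$ commute and decrease as $x$ grows.

For a partition $b$ of $x$, let $C_b$ be the set of vectors in the unit ball of $H$ that split at every $a\in b$.

\begin{lemma}\label{compact}
The vectors that split at $x$ form a weakly closed set. If $R_x\xi=0$, then $\sup_{u\in C_b}|\langle\xi,u\rangle|$ decreases to $0$ along the partitions $b$ of $x$.
\end{lemma}

\begin{proof}
Elementary tensors are characterized by the weakly closed conditions
\[
\langle u,\alpha\otimes\beta\rangle\langle u,\gamma\otimes\delta\rangle=\langle u,\alpha\otimes\delta\rangle\langle u,\gamma\otimes\beta\rangle .
\]
So the $C_b$ form a decreasing net of weakly compact sets, and their intersection lies in $R_xH$. For $\eps>0$ the compact sets $\{u\in C_b:|\langle\xi,u\rangle|\ge\eps\}$ thus have empty intersection, and one of them is empty.
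\end{proof}

\begin{lemma}\label{pure}
If $u$ is a factorizable unit vector and $M$ is a countable join, then $zu=u$ for some block $z$ of $M$.
\end{lemma}

\begin{proof}
Let $M=\bigvee_nM_{x_n}$ with $x_n$ increasing. The minimal projections of $M_{x_n}$ that fix $u$ decrease to a projection $e\in M$ that fixes $u$. We have $eTe=\langle Tu,u\rangle e$ for $T\in\bigcup_nM_{x_n}$, hence for all $T\in M$. So $e$ is minimal, and we take its central support.
\end{proof}

Suppose that $p_x\in M_x$ are nonzero projections with $p_{x\vee y}=p_xp_y$ for disjoint $x,y$. Then $H^0=p_1H=p_xH_x\otimes p_{x'}H_{x'}$ carries the factorization $M^0_x=\BB(p_xH_x)\otimes1$. We call it a \emph{subfactorization}.

\begin{lemma}\label{sub}
Let $x_n$ increase, $M=\bigvee_nM_{x_n}$ and $M^0=\bigvee_nM^0_{x_n}$. Then $\At(M)H\cap H^0\subset\At(M^0)H^0$. If $M$ is a type~I factor, so is $M^0$.
\end{lemma}

\begin{proof}
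Put $q=\inf_np_{x_n}\in M$. Then $q=p_{x_n}\otimes q_n$ with $q_n\ge p_{x_n'}$. For $T\in\BB(H_{x_n})$ we have $q(T\otimes1)q=p_{x_n}Tp_{x_n}\otimes q_n$. Hence $H^0$ reduces $qMq$, and restriction to $H^0$ is a normal $*$-homomorphism of $qMq$ onto $M^0$. Such a map sends a minimal projection to a minimal projection or to zero. Since $\At(qMq)=q\At(M)$ and $q\ge p_1$, the first claim follows. The second holds because a nonzero corner of a type~I factor is a type~I factor.
\end{proof}

\subsection{The counting operators}\label{counting}

Let $v$ be a factorizable unit vector. Let $e_x\in M_x$ be the minimal projection fixing $v$, and $v_x\in H_x$ a unit vector in its range; when a partition $b$ of $1$ is fixed, we choose phases so that $v=\bigotimes_{a\in b}v_a$. We have $e_{x\vee y}=e_xe_y$. For a partition $b$ of $x$ put
\[
N_b=\sum_{a\in b}(1-e_a).
\]
These operators commute and increase under refinement. Let $\Pi_k^x\in M_x$ be the decreasing limit of the spectral projections $\One\{N_b\le k\}$ along the partitions of $x$, and let $\Pi_k=\Pi^1_k$.

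\begin{lemma}\label{count}
\textup{(a)} Each $\Pi_kH$ lies in the closed span of the spaces $\bigotimes_{a\in b}\Pi_1^aH_a$, where $b$ runs over the partitions of $1$.

\textup{(b)} Each $\Pi_kH$ lies in the closed span of $\E_v$.

\textup{(c)} If $R_x\xi=0$ and $0<\rho<1$, then $\langle\rho^{N_b}\xi,\xi\rangle\to0$ along the partitions of $x$.
\end{lemma}

\begin{proof}
(a) We use induction on $k$, for all factorizations at once. The case $k\le1$ is trivial. For $k\ge2$ and a partition $b$ of $1$,
\[
\One\{N_b\ge k\}\le\sup_{x\in b}\,(1-e_x)(1-e_{x'}).
\]
By adjoining $x'$ to partitions of $x$ we get $\Pi_k(1-e_{x'})\le\Pi^x_{k-1}$. Therefore
\[
\Pi_k-\Pi_{k-1}=\sup_b\Pi_k\One\{N_b\ge k\}\le\sup_x\Pi^x_{k-1}\Pi^{x'}_{k-1}.
\]
Now apply the induction hypothesis in $H$, $H_x$ and $H_{x'}$.

(b) By (a) it suffices to treat $k=1$. Let $f\in\Pi_1H$ be a unit vector orthogonal to $v$. For every partition $b$ of $1$ we have $N_bf=f$. That is, $f=\sum_{a\in b}f_a\otimes\bigotimes_{c\ne a}v_c$ with $f_a\perp v_a$ and $\sum_a\|f_a\|^2=1$. For $t>0$ the vector $u_b=\bigotimes_a(v_a+tf_a)$ satisfies
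\[
\langle u_b,v\rangle=1,\qquad\|u_b-v-tf\|^2\le \exp(t^2)-1-t^2 .
\]
A weak cluster point $u(t)$ of the net $(u_b)$ belongs to $\E_v$ and obeys the same bound. Thus $(u(t)-v)/t\to f$ as $t\to0$.

(c) By (b), applied in $H_x$, we have $\Pi_k^x\le R_x$. Since $\rho^{N_b}\le\One\{N_b\le k\}+\rho^k$, the upper limit in question is at most $\rho^k\|\xi\|^2$ for every $k$.
\end{proof}

For disjoint $a_0,a_1,\ldots\in\A$ we shall use the projection
\begin{equation}\label{w}
w=\sup_m\prod_{n\ge m}e_{a_n}.
\end{equation}
It fixes $v$. It belongs to $\bigvee_nM_{a_n}$ and commutes with every $M_{a_n}$, so it is central in this join. Also $e_{a_n}w\to w$ strongly.

\subsection{The span; proving Theorem \ref{span}}

Lemma \ref{pure} gives $R_1\le\At(M)$ for every countable join $M$. If the theorem fails, there is therefore a unit vector $\psi$ with
\begin{equation}\label{psi}
R_1\psi=0,\qquad\At(M)\psi=\psi\quad\text{for every countable join }M.
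\end{equation}
We derive a contradiction in five steps.

\medskip\noindent\emph{Step 1. We may assume that $H$ is separable.}
By Lemma \ref{compact} there are successively finer partitions $b_n$ of $1$ with $\sup_{u\in C_{b_n}}|\langle\psi,u\rangle|\to0$. Replace $\A$ by the subalgebra that they generate. This preserves \eqref{psi}.

Let $s_x$ be the least projection of $M_x$ fixing $\psi$. Its range in $H_x$ is separable, and $s_{x\vee y}\le s_xs_y$ for disjoint $x,y$. So the projections $\prod_{a\in b_n,\,a\le x}s_a$ eventually increase with $n$. Their limits $p_x$ define a separable subfactorization containing $\psi$. Its factorizable vectors are factorizable in $H$. Together with Lemma \ref{sub}, this shows that \eqref{psi} holds in it.

\medskip\noindent\emph{Step 2. For every ultrafilter $\Phi\subset\A$, the projection $R_\Phi=\sup_{f\in\Phi}R_f$ fixes $\psi$.}
Put $\xi=(1-R_\Phi)\psi$ and $f_0=1$. Given $f_{k-1}\in\Phi$, Lemma \ref{compact} provides a partition $c_k$ of $f_{k-1}$ such that $|\langle\xi,u\rangle|\le1/k$ on $C_{c_k}$. Let $f_k$ be the element of $c_k$ that lies in $\Phi$. List the elements of all the sets $c_k\setminus\{f_k\}$ as a disjoint sequence $(a_n)_{n\in\N}$, padded with zeros if necessary.

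Let $L$ be the closed span of the vectors that split at every $a_n$. Such a vector also splits at every $f_k$, because $f_k'$ is a finite join of $a_n$'s. Hence $\xi\perp L$. It suffices to prove $\psi\in L$, for then $\|\xi\|^2=\langle\xi,\psi\rangle=0$.

Write $M(I)=\bigvee_{n\in I}M_{a_n}$ and $M=M(\N)$. The space $L$ is invariant under every $M_{a_n}$ and under $M'$, so its projection is central in $M$. Let $z$ be a block of $M$ with $z\psi\ne0$. For each $I$, the algebras $M(I)z$ and $M(\N\setminus I)z$ commute and generate the factor $Mz$. So $M(I)z$ is a factor. By \eqref{psi}, some minimal projection $e$ of $M(I)$ satisfies $ez\ne0$. So this factor is of type~I.

Fact \ref{AW}, applied in $Mz\cong\BB(K)$, now shows that $zH$ contains a nonzero vector splitting at every $a_n$. Since $z$ is minimal central, $zH\subset L$. By \eqref{psi}, $\psi$ is the sum of the vectors $z\psi$, and so $\psi\in L$.

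\medskip\noindent\emph{Step 3. If $z$ is a block of a countable join and $z\psi\ne0$, then $zR_1\ne0$.}
Let the join be $M=\bigvee_nM_{y_n}$. For every partition $b$ of $1$, $M$ is the tensor product of the algebras $\bigvee_nM_{y_n\wedge a}$, $a\in b$. Hence $z=\prod_{a\in b}z_a$, where $z_a$ is the least projection of $M_a$ that majorizes $z$. For disjoint $x,y$ this gives
\[
z_{x\vee y}R_{x\vee y}=(z_xR_x)(z_yR_y).
\]
The right side is a tensor product, so it is nonzero exactly when both factors are. Thus $J=\{x:z_xR_x\ne0\}$ is an ideal of $\A$.

By Step 2, $R_f\psi\to\psi$ along any ultrafilter $\Phi$. So $zR_f\ne0$ for some $f\in\Phi$, and this $f$ lies in $J$. An ideal that meets every ultrafilter contains $1$, which is the claim. In particular, taking $M=\C1$, we find that factorizable unit vectors exist.

\medskip\noindent\emph{Step 4. Construction of a countable join.}
Choose a sequence $(v^n)_{n\ge0}$ that is dense in the set of factorizable unit vectors and repeats each of its terms infinitely often. Let $e^n_x$ be the projections of Section \ref{counting} for $v^n$, and put $\eps_n=2^{-n-3}$. Starting from $y_0=0$, we construct $a_n\le y_n'$ and $y_{n+1}=y_n\vee a_n$ such that, with $\xi_n=(1-R_{y_n'})\psi$,
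\begin{equation}\label{step}
\bigl(\|R_{y_{n+1}'}\psi\|^2-\|R_{y_n'}\psi\|^2\bigr)+\|e^n_{a_n}\xi_n\|^2\le2\eps_n .
\end{equation}

Write $x=y_n'$ and $\eps=\eps_n$. Lemma \ref{count}(c), for the vector $v^n$, gives a partition $b$ of $x$ with $\langle(1-\eps)^{N_b}\xi_n,\xi_n\rangle\le\eps$. Select the elements of $b$ independently, each with probability $\eps$, and let $a$ be the join of those selected. Then
\[
\Ex\,e^n_a=\prod_{c\in b}(1-\eps+\eps e^n_c)=(1-\eps)^{N_b},\qquad
\Ex\,R_{x\wedge a'}=\prod_{c\in b}\bigl(\eps+(1-\eps)R_c\bigr)\le R_x+\eps .
\]
So for $a_n=a$ the left side of \eqref{step} has mean at most $2\eps$, and some value of $a$ satisfies \eqref{step}.

Both summands in \eqref{step} are nonnegative, and $R_{y_0'}\psi=0$. Hence the increasing limit $R_\infty$ of the $R_{y_n'}$ satisfies $\|R_\infty\psi\|^2\le\sum_n2\eps_n=1/2$. With $\xi_\infty=(1-R_\infty)\psi$ we obtain
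\begin{equation}\label{half}
\xi_n\to\xi_\infty,\qquad e^n_{a_n}\xi_n\to0,\qquad\langle\xi_\infty,\psi\rangle\ge1/2 .
\end{equation}

\medskip\noindent\emph{Step 5. The contradiction.}
Let $z$ be a block of $M=\bigvee_nM_{a_n}$ with $z\psi\ne0$. By Step 3, $zv\ne0$ for some term $v$ of the sequence $(v^n)$. The central projection \eqref{w} for this $v$ fixes $v$, hence majorizes $z$. So, as $n\to\infty$ through the indices with $v^n=v$, we have $e^n_{a_n}z\psi\to z\psi$ and
\[
\langle\xi_\infty,z\psi\rangle=\lim\langle\xi_n,e^n_{a_n}z\psi\rangle=\lim\langle e^n_{a_n}\xi_n,z\psi\rangle=0 .
\]
Summing over $z$ and using \eqref{psi}, we get $\langle\xi_\infty,\psi\rangle=0$. This contradicts \eqref{half} and proves Theorem \ref{span}.\qed

\subsection{Type I factors; proving Corollary \ref{fock}}

\begin{proposition}\label{finite}
Suppose that all countable joins are type~I factors. Then the factorizable vectors are total, and $\Pi_k\uparrow1$ for every factorizable unit vector $v$.
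\end{proposition}

\begin{proof}
Totality follows from Theorem \ref{span}. It remains to show that $\Pi_ku\to u$ for every factorizable unit vector $u$. Let $m(x)=\sup_b\langle N_bu,u\rangle$, the supremum being over the partitions of $x$. This is a finitely additive function with values in $[0,\infty]$. If $m(1)<\infty$, then $\|(1-\Pi_k)u\|^2\le m(1)/k$ and we are done.

Suppose that $m(f)=\infty$. Choose a partition $b$ of $f$ with $\sum_{c\in b}(1-\|e_cu\|^2)\ge2$, and an element $g\in b$ with $m(g)=\infty$. For $a=f\wedge g'$, factorizability of $u$ gives
\[
\|e_au\|^2=\prod_{c\in b,\ c\ne g}\|e_cu\|^2\le\exp(-1).
\]
If $m(1)=\infty$, we can start with $f=1$, continue with $g$ in place of $f$, and so on. This yields disjoint $a_n$ with $\|e_{a_n}u\|^2\le\exp(-1)$. The central projection \eqref{w} then fixes $v$ and annihilates $u$, which is impossible in a factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fock}]
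One direction follows from Proposition \ref{finite} and Lemma \ref{count}(b). Conversely, let $\E_v$ be total and let $M$ be a countable join. By Lemma \ref{pure} each $u\in\E_v$ lies in the range of a block of $M$. Since $\langle u,v\rangle\ne0$, it is the same block as for $v$. That block is therefore $1$.
\end{proof}

\subsection{A vector with full support}

\begin{lemma}\label{support}
Let $\E_v$ be total, and let $r:H\to L_2(\Om)$ be a bounded linear map with dense range. Then $ru\ne0$ almost everywhere for some $u\in\E_v$.
\end{lemma}

\begin{proof}
We first join any two vectors $u,g\in\E_v$ by an entire curve in $\E_v$. For a partition $b$ of $1$, write $u=\bigotimes_au_a$ and $g=\bigotimes_ag_a$, with $u_a-v_a$ and $g_a-v_a$ orthogonal to $v_a$. Then $\sum_a\|u_a-v_a\|^2\le\prod_a(1+\|u_a-v_a\|^2)=\|u\|^2$, and likewise for $g$. Hence the polynomials $\gamma_b(t)=\bigotimes_a((1-t)u_a+tg_a)$ satisfy
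\[
\|\gamma_b(t)\|^2\le\exp\bigl(2|1-t|^2\|u\|^2+2|t|^2\|g\|^2\bigr),\qquad t\in\C .
\]
Along a subnet they converge weakly for every $t$. The limit $\gamma$ takes values in $\E_v$, with $\gamma(0)=u$ and $\gamma(1)=g$. By the locally uniform bound it is weakly holomorphic, hence entire.

Write $r\gamma(t)=\sum_kt^kh_k$. Since $\sum_k\rho^k\|h_k\|_2<\infty$ for all $\rho>0$, the function $\sum_kt^kh_k(\omega)$ is entire for almost every $\omega$. Where $rg(\omega)\ne0$, it has at most countably many zeros. By Fubini's theorem, for almost every $t\in[0,1]$ the vector $\gamma(t)$ belongs to
\[
O_g=\{\tilde u\in\E_v:P(r\tilde u=0,\ rg\ne0)=0\}.
\]
Letting $t\to0$ shows that $O_g$ is dense in the complete metric space $\E_v$. It is also a $G_\delta$ set, because the probability in its definition is upper semicontinuous in $\tilde u$.

As $r\E_v$ is total, countably many events $\{rg_j\ne0\}$ with $g_j\in\E_v$ cover $\Om$. By Baire's theorem $\bigcap_jO_{g_j}$ is nonempty, and any of its elements will do.
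\end{proof}

\section{The difficult part of Theorem \ref{main}}

\subsection{Patching independent copies}\label{patch}

Let $F$ be a regular system. For a partition $b$ of $x$, form the product probability space
\[
\Om_b=\prod_{a\in b}(\Om,F_a,P),\qquad\text{with the system}\quad F^b_y=\bigotimes_{a\in b}F_{y\wedge a}\quad(y\le x).
\]
If $c$ refines $b$, repeated use of Fact \ref{reg}(a),(b) shows that the diagonal map embeds $\Om_b$ into $\Om_c$ and identifies $F^b$ with a trace of $F^c$. These embeddings compose consistently. Let $H_x$ be the inductive limit of the spaces $L_2(\Om_b)$ under the induced isometries, with $H_0=\C$.

For disjoint $x,y$, the unions of a partition of $x$ and a partition of $y$ are cofinal among the partitions of $x\vee y$. So $H_{x\vee y}=H_x\otimes H_y$, and these identifications are associative and symmetric. The algebras $M_x=\BB(H_x)\otimes1$ thus form a factorization of $H=H_1$. We call it \emph{the factorization of $F$}. It need not be separable even when $L_2(\Om)$ is; Example \ref{mixture} shows this. If $F$ is quasi-independent, all the embeddings are onto and $H=L_2(\Om)$.

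Let $D_x$ be the algebra of bounded operators on $H_x$ that act on every subspace $L_2(\Om_b)$ as multiplication by a function. It contains $L_\infty(\Om_b)$ extended by zero, and in particular the projection $r_b$ onto $L_2(\Om_b)$. An operator commuting with $D_x$ therefore acts on each $L_2(\Om_b)$ by multiplication. So $D_x$ is maximal abelian in $\BB(H_x)$. For disjoint $x,y$, the maximal abelian algebra $D_x\mathbin{\bar\otimes}D_y$ is contained in $D_{x\vee y}$, hence equals it.

From now on we regard $D_x$ as a subalgebra of $M_x$ and put $D=D_1$. For partitions $b$ of $1$ we have
\begin{equation}\label{masa}
r_b\uparrow1,\qquad D\cap M_y=D_y,\qquad D_yr_b=L_\infty(\Om_b,F^b_y).
\end{equation}
The last equality is clear when $y$ is a join of elements of $b$. In general, refine $b$ and take the trace.

The construction has two further properties.
\begin{enumerate}
\item[(P1)] The product $(F_x\otimes G_x)$ of two regular systems is regular, and its factorization is the tensor product of their factorizations.
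\item[(P2)] If $F$ is equivalent to a trace of a regular system $G$, then the factorization of $F$ is unitarily equivalent to a subfactorization of that of $G$.
\end{enumerate}
Property (P1) is immediate. For (P2), suppose the trace is on $E$. For each $a$, the space $(\Om,F_a)$ embeds onto the $G_a$-hull of $E$ in the probability space with $\sigma$-field $G_a$. Products of these embeddings commute with the diagonal embeddings. They therefore induce isometries of the inductive limits $H_x$ that respect tensor products.

\subsection{Countable joins}

Condition (C2), for constant sequences, says that $F$ is regular. So the factorization in the next statement is defined.

\begin{proposition}\label{joins}
If $F$ satisfies \textup{(C1)} and \textup{(C2)}, then $\At(M)=1$ for every countable join $M$ in the factorization of $F$. If \textup{(C3)} holds as well, every countable join is a type~I factor.
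\end{proposition}

\begin{proof}
Fix $x_1\le x_2\le\cdots$. The families $\U=(\U_y)$ and $\V=(\V_y)$ are regular systems on $(\Om,\U_1)$ and $(\Om,\V_1)$; the relation $\V_{y\vee z}=\V_y\vee\V_z$ follows from Fact \ref{reg}(c) for disjoint $y,z$, and then in general. By (C1), (C2) and Fact \ref{reg}(b), $F$ is equivalent to a trace of the product system $(\U_y\otimes\V_y)$.

Since every $\V_{x_n}$ is trivial, (P1) shows that the join along $(x_n)$ for this product is $N\otimes1$, where $N$ is the corresponding join for $\U$. By (P2) and Lemma \ref{sub}, it suffices to prove the two assertions for $N$. For the rest of the proof, $M_y$, $D_y$, $\Om_b$ and $r_b$ refer to the system $\U$.

On each $\Om_b$ the $\sigma$-fields $\U^b_{x_n}$ generate $\U^b_1$, by the definition of $\U$. So the algebra $\tilde D=\bigvee_nD_{x_n}\subset D$ satisfies $\tilde Dr_b=Dr_b$ for all $b$. Given $T\in D$, choose $T_b\in\tilde D$ with $T_br_b=Tr_b$ and $\|T_b\|\le\|T\|$. Then $T_b\to T$ strongly. Hence $D=\tilde D\subset N$, and
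\[
N'\subset D\cap M_{x_n'}=D_{x_n'}\qquad\text{for all }n.
\]
In particular $N'$ is abelian and commutes with the $r_b$. By \eqref{masa} and Fact \ref{reg}(c), the elements of $N'r_b$ are measurable with respect to
\[
\inf_n\U^b_{x_n'}=\bigotimes_{a\in b}\inf_n\U_{a\wedge x_n'}\subset\bigotimes_{a\in b}\T .
\]
The $\sigma$-field $\T\subset\U_1\wedge\V_1$ is purely atomic by Fact \ref{reg}(d). So each $N'r_b$ is atomic. Now $N'r_b$ is isomorphic to a direct summand of $N'$, and these summands exhaust $N'$ because $r_b\uparrow1$. Thus $N'$ is an atomic abelian algebra, and $N$ is a direct sum of type~I factors.

Under (C3), every element of $N'$ is scalar on each of the increasing subspaces $L_2(\Om_b)$. Then $N'=\C1$, and $N$ is a type~I factor.
\end{proof}

The next statement is Tsirelson's theorem when $L_2$ is separable. We need it in general, and it now follows quickly.

\begin{proposition}\label{noise}
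A noise that satisfies \textup{(C1)} is classical.
\end{proposition}

\begin{proof}
Here $H=L_2(\Om)$, $H_x=L_2(F_x)$, and the constant function $v=1$ is factorizable. By Lemma \ref{easy} and Propositions \ref{joins} and \ref{finite}, $\Pi_k\uparrow1$. Each space $\Pi^a_1H_a$, viewed as a space of random variables, lies in $\Pi_1H$. So by Lemma \ref{count}(a) the random variables in $\Pi_1H$ generate $\F$. Finally, $e_x=\Ex(\cdot|F_{x'})$. If $f\in\Pi_1H$ has mean zero, then $(2-e_x-e_{x'})f=f$ for all $x$, which says that $f$ is in the first chaos.
\end{proof}

\subsection{The dominating noises}\label{dominating}

Let $F$ satisfy (C1) and (C2), and let $r=r_{\{1\}}$ be the projection of $H$ onto $L_2(\Om)$.

Take a factorizable unit vector $u\in H$, and let $s$ be the least projection of $D$ fixing $u$. The vector $u$ defines a faithful normal state on the abelian algebra $Ds$. So $Ds=L_\infty(\tilde\Om,Q)$ for a probability space $(\tilde\Om,Q)$, the state being the expectation. The subalgebras $D_xs$ correspond to $\sigma$-fields $G_x$, which form a system. Since $u$ splits at every $x$, this system $G$ is a noise.

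There are successively finer partitions $b_n$ of $1$ with $r_{b_n}u\to u$. The events $sr_{b_n}$ then increase to $\tilde\Om$, and by \eqref{masa},
\begin{equation}\label{exhaust}
\text{on the event $sr_{b_n}$, the noise $G$ is equivalent to a trace of $F^{b_n}$.}
\end{equation}
Each $F^b$ satisfies (C1), because suprema and decreasing infima can be computed factor by factor in a finite independent product. By Lemma \ref{local}, $G$ satisfies (C1). By Proposition \ref{noise}, $G$ is classical.

The projection $sr$ is an event of $\tilde\Om$. It is also an event of $\Om$, namely $\{ru\ne0\}$. On it, the traces of $F_x$ and of $G_x$ both correspond to the algebra $D_xsr$. Thus, whenever $ru\ne0$,
\begin{equation}\label{dom}
\text{the trace of $F$ on $\{ru\ne0\}$ is dominated by the classical noise $G$.}
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
(a) By Proposition \ref{joins} and Theorem \ref{span}, the factorizable vectors $u$ are total in $H$. So the vectors $ru$ are total in $L_2(\Om)$, and countably many of the events $\{ru\ne0\}$ cover $\Om$. Apply \eqref{dom}.

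(b) By Proposition \ref{joins} and Corollary \ref{fock}, some $\E_v$ is total. Lemma \ref{support} gives a factorizable $u$ with $ru\ne0$ almost everywhere. Normalize $u$ and apply \eqref{dom}.

(c) Now $H=L_2(\Om)$ and $r=1$. For the vector $u$ of part (b) we have $s=1$. So $G$ is the system $F$ itself, under the equivalent measure $Q=|u|^2P$.
\end{proof}

\section{Countably additive systems}

\subsection{Tails; proving Theorems \ref{complete} and \ref{additive}}

\begin{proposition}\label{tails}
A countably additive regular system satisfies \textup{(C1)} and \textup{(C2)}. If $F_z\wedge F_{z'}$ is trivial for all $z$, it also satisfies \textup{(C3)}.
\end{proposition}

\begin{proof}
Let $x_n$ increase, and put $x=\sup_nx_n$, $x_0=0$ and $a_n=x_n\wedge x_{n-1}'$. Since $\U_y=F_{y\wedge x}$ and $\V_y\supset F_{y\wedge x'}$, condition (C1) holds.

Let $Y$ be a $\T$-measurable random variable. For every $m$, it is measurable with respect to countably many events taken from the $F_{a_n}$, $n>m$. So there are countably generated $\sigma$-fields $\G_n\subset F_{a_n}$ such that $Y$ is $\T_\N$-measurable, where
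\[
\T_I=\inf_m\sup_{n\in I,\ n>m}\G_n\qquad(I\subset\N).
\]
Consider $\Ex(\cdot|\T_I)$ as an operator on the separable space $L_2(\sup_n\G_n)$. As a function of $I\in2^\N$ it is Borel, being an iterated strong limit of functions of finitely many coordinates. It does not change under finite modifications of $I$. By Kolmogorov's zero--one law it is almost surely constant when $I$ is chosen by tossing a fair coin. Since $\N\setminus I$ has the same law as $I$, there is an $I$ with $\T_I=\T_{\N\setminus I}$.

Put $z=\sup_{n\in I}a_n$. Fact \ref{reg}(c), applied to the pair $(F_z,F_{z'})$, gives
\[
\T_\N=\T_I\vee\T_{\N\setminus I}=\T_I\wedge\T_{\N\setminus I}\subset F_z\wedge F_{z'} .
\]
If the last $\sigma$-field is trivial, then $Y$ is constant, which proves the assertion about (C3). In general $Y$ is countably valued, by Fact \ref{reg}(d). As $Y$ was arbitrary, $\T$ is purely atomic.

By Fact \ref{reg}(c) again, $\V_1=\inf_n(F_{x'}\vee F_{x\wedge x_n'})=F_{x'}\vee\T$. So on each atom of $\T$, the pair $(\U_1,\V_1)$ has the same trace as the regular pair $(F_x,F_{x'})$. Fact \ref{reg}(a) gives (C2).
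\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
Regularity is necessary by Fact \ref{reg}(a). Its sufficiency, and the assertion about one noise, follow from Proposition \ref{tails} and Theorem \ref{main}. Every system $F^b$ is countably additive. Hence so are the noises of Section \ref{dominating}, by \eqref{exhaust} and Fact \ref{trace}(a),(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
A complete Boolean algebra of $\sigma$-fields is a countably additive system in which every $F_x\wedge F_{x'}$ is trivial. So the first assertion is a case of Theorem \ref{additive}. The second follows from Proposition \ref{tails} and Theorem \ref{main}(c).
\end{proof}

\subsection{Proving the corollaries}

\begin{proof}[Proof of Corollary \ref{largest}]
The events $E_x$ exist by Fact \ref{reg}(a). The trace of $F$ on a nonnull event $E$ is countably additive, and it is regular exactly when $E\subset E_x$ for all $x$. Apply Theorem \ref{additive}.
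\end{proof}

\begin{proof}[Proof of Corollary \ref{concrete}]
In both parts the stated absolute continuity implies regularity. Indeed, a countable mixture of products of two measures is absolutely continuous with respect to the product of the two mixtures, so the proof of Fact \ref{reg}(a) applies. We prove the converses.

(a) Apply Theorem \ref{additive} to $F_I=\sigma(X_n:n\in I)$, where the $X_n$ are the coordinates. On an event where $F$ is dominated by a noise $G$, each $X_n$ extends to a $G_{\{n\}}$-measurable variable $\tilde X_n$. These variables are independent, and the law of $(X_n)$ on that event is absolutely continuous with respect to the law of $(\tilde X_n)$. A trivial tail implies (C3), and then Theorem \ref{main}(b) gives one noise. Conversely, absolute continuity with respect to one product measure forces a trivial tail.

(b) Apply Theorem \ref{additive} to the countably additive system $F_A=\sigma(\xi|_A)$, using the noises of Section \ref{dominating}. On $\Om_b$ define the random measure $\xi_b=\sum_{a\in b}\xi(\omega_a)|_a$. These random measures are consistent with the diagonal embeddings. By \eqref{exhaust} they define a random finite measure $\tilde\xi$ on $\tilde\Om$.

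For every Borel set $A$, the restriction $\tilde\xi|_A$ coincides on each of the increasing events $sr_{b_n}$ with a $G_A$-measurable random measure. So it is $G_A$-measurable, and $\tilde\xi$ is completely random. On the event $sr$ it coincides with $\xi$. Countably many such events cover $\Om$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} H. Araki and E. J. Woods, Complete Boolean algebras of type I factors, \emph{Publ. Res. Inst. Math. Sci. Ser. A} \textbf{2} (1966), 157--242.

\bibitem{BM} B. V. R. Bhat and M. Mukherjee, Inclusion systems and amalgamated products of product systems, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} \textbf{13} (2010), 1--26.

\bibitem{Fe} J. Feldman, Decomposable processes and continuous products of probability spaces, \emph{J. Funct. Anal.} \textbf{8} (1971), 1--51.

\bibitem{IS1} M. Izumi and R. Srinivasan, Generalized CCR flows, \emph{Comm. Math. Phys.} \textbf{281} (2008), 529--571; arXiv:0705.3280.

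\bibitem{IS2} M. Izumi and R. Srinivasan, Toeplitz CAR flows and type I factorizations, \emph{Kyoto J. Math.} \textbf{50} (2010), 1--32; arXiv:0906.1872.

\bibitem{Ta} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, New York, 1979.

\bibitem{Ts00} B. Tsirelson, From slightly coloured noises to unitless product systems, arXiv:math/0006165.

\bibitem{Ts} B. Tsirelson, Noise as a Boolean algebra of $\sigma$-fields, \emph{Ann. Probab.} \textbf{42} (2014), 311--353; arXiv:1111.7270.

\bibitem{TV} B. S. Tsirelson and A. M. Vershik, Examples of nonlinear continuous tensor products of measure spaces and non-Fock factorizations, \emph{Rev. Math. Phys.} \textbf{10} (1998), 81--145.

\bibitem{Vi} M. Vidmar, Fock structure of complete Boolean algebras of type I factors and of unital factorizations, arXiv:2302.11804.

\end{thebibliography}
\end{document}
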